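\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\MP}{M_\text{Pl}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\TeV}{\,\text{TeV}}

\title{\bfseries A lower bound on gravitino production\\ for arbitrary weakly coupled messengers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauge mediation with one pair of light messengers and a gravitino of 10--100 GeV is known to tolerate high reheating temperatures without late entropy production. We determine how far this window can be moved by changing the messenger sector. For $N$ thermalized pairs of chiral messengers, with arbitrary masses, mixings and splittings, the gravitino yield is bounded below by a constant times $\Lambda_G^3/(N^2m_{3/2}^2\MP)$, where $\Lambda_G$ is the gaugino mass scale. The bound holds at leading order in the gauge couplings, to all orders in the splittings and with quantum statistics. For colour triplets its constant is optimal within a factor 1.75. For $F$-term messengers a second bound involves the sfermion scale, as $\Lambda_S^3/\sqrt N$. A gluino of 2 TeV requires $m_{3/2}>120$ GeV for one messenger pair, which closes the known window, and $m_{3/2}>2.5$ GeV for up to five pairs. Gauge-mediated squarks of about 8 TeV require $m_{3/2}>500$ GeV for up to five pairs.
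\end{abstract}

\tableofcontents

\section{Introduction}

In gauge-mediated supersymmetry breaking (GMSB) \cite{GR} the gravitino is usually the lightest superpartner, and its relic density must satisfy $\Omega_{3/2}h^2\le0.12$. Scatterings in the MSSM plasma produce gravitinos in proportion to the reheating temperature $T_\text{rh}$ \cite{MMY,BBB,BGJ}. This conflicts with thermal leptogenesis, which needs $T_\text{rh}\gtrsim10^9$ GeV \cite{DI}.

Above the messenger scale the goldstino yield stops growing with $T_\text{rh}$ and is fixed by the messenger spectrum. That spectrum is unknown and can contain many parameters. It is therefore important to know whether some choice of them makes the yield small.

\subsection{Overview}

The yield has been computed for the superpotential
\begin{equation}\label{min}
W=F_XX+\lambda X\phi\bar\phi ,
\end{equation}
with one pair $\phi,\bar\phi$ in the ${\bf5}+\bar{\bf5}$ of SU(5). The messenger fermion has mass $M=\lambda\langle X\rangle$ and the scalars have squared masses $M^2\pm\Delta$, with $\Delta=\lambda F_X$. The goldstino couples to them with strength $\Delta/F$. Here $F=\sqrt3\,m_{3/2}\MP$ includes every source of supersymmetry breaking, and $\MP=2.435\times10^{18}$ GeV.

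The splitting $\Delta$ thus controls both the soft masses and the goldstino production. In a general messenger sector $M$ and $\Delta$ become non-commuting matrices, the splittings need not be small, and the supertrace need not vanish. We show that the connection survives as an inequality from which all messenger masses and mixings drop out.

\subsection{Outline of the results}

Choi, Hwang, Kim and Lee \cite{CHKL} computed the yield of the model (\ref{min}) for small splitting. They noticed that light messengers and a heavy gravitino allow a high $T_\text{rh}$. Dalianis \cite{D} included the thermal restoration of the $R$-symmetry and found a viable window at $M\lesssim10^6$ GeV and $10\GeV\lesssim m_{3/2}\lesssim100\GeV$. Fukushima and Kitano \cite{FK} confirmed in supergravity that the goldstino yield is independent of $T_\text{rh}$. Other ways to a high $T_\text{rh}$ use entropy production \cite{FY,FK}, a temperature-dependent coupling \cite{BDL}, a displaced sgoldstino \cite{CH} or an additional cosmological scalar \cite{GS}.

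The closest model-independent result is that of Hall, Ruderman and Volansky \cite{HRV}. It rests on freeze-in from superpartner decays \cite{CEH}, whose yield is cubic in the superpartner masses. The cubic dependence for one weakly split messenger pair can also be inferred from eq.~(19) of \cite{CHKL}. Soft masses for general messengers were obtained in \cite{PT,Mar}, and inequalities among them in \cite{DKSS}.

{\itshape Here} we bound the yield $Y_{3/2}$ under the following assumptions.
\begin{enumerate}
\item The messengers are weakly coupled vector-like chiral multiplets. They feel supersymmetry breaking through temperature-independent mass terms.
\item $T_\text{rh}$ is well above their masses. Radiation dominates while they are in the plasma, and entropy is conserved afterwards.
\item The gravitino is stable, and light enough compared with the messengers to be treated as a goldstino. It is heavier than about an MeV, so that an acceptable yield is far below the equilibrium one.
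\end{enumerate}
Let there be $N$ pairs of colour triplets. Write their contributions to the gluino mass and to the squared squark masses as $(\alpha_3/4\pi)\Lambda_G$ and $\frac83(\alpha_3/4\pi)^2\Lambda_S^2$. For $\alpha_3\ge0.06$ at the messenger masses, we find
\begin{equation}\label{main}
\boxed{\;Y_{3/2}\ \ge\ \frac{\bar g}{32\pi^2m_{3/2}^2\MP}\,
\max\left\{\frac{|\Lambda_G|^3}{N^2},\ \frac{3\Lambda_S^3}{\sqrt{32N}}\right\},\qquad
\bar g=\frac{135\sqrt{10}}{2\pi^3g_*^{3/2}}\;}
\end{equation}
where $g_*$ counts the degrees of freedom above the messenger masses. The first entry holds for any scalar mass matrix. The second holds for $F$-term breaking with messenger parity. Section 4 gives the form for other representations and couplings.

Compared with \cite{CHKL,D,FK}, this removes the restrictions to one pair and to small splitting. In the model (\ref{min}) itself, at equal gluino mass, the resulting limit on $m_{3/2}$ is four times the one implied by \cite{D}. For superpartners at the gluino mass and $N\le5$, it is three to four orders of magnitude above the freeze-in limit of \cite{HRV}, which does not assume thermalized messengers.

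As in \cite{CHKL,D}, each production process is computed at its lowest order in the gauge coupling $g$. Corrections begin at relative order $g$, through thermal masses, and we do not compute them. All later steps are exact inequalities.

Section 2 defines the messenger sector and section 3 gives the amplitudes. Section 4 derives the bound and examines its optimality. Section 5 confronts it with collider and cosmological data, and section 6 concludes. The appendices prove the two inequalities used in section 4.

\section{Supersymmetry breaking in a general messenger sector}

Different gauge representations do not mix, so we treat one at a time. Take $N$ pairs $\phi_i,\bar\phi_i$ in a representation $R+\bar R$, where $R$ has dimension $d$ and quadratic Casimirs $C_r$. Define
\begin{equation}
\bar\alpha=\sum_{r=1}^3\alpha_rC_r ,\qquad \sigma=\frac{\bar\alpha}4 .
\end{equation}
If the messengers have very different masses, we use the smallest value of $\bar\alpha$ among these scales.

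Choose the superfield basis in which the Dirac fermions $\chi_i$ have definite masses $M_i>0$. The scalar partners $\phi_i$ and $\bar\phi_i^*$ of $\chi_i$ define orthonormal vectors $|iL\rangle$ and $|iR\rangle$ in $\mathbb C^{2N}$. The scalar mass matrix is an {\itshape arbitrary} positive Hermitian matrix on this space. Its eigenvectors $|n\rangle$ correspond to scalars $S_n$ of mass $m_n$. We set
\begin{equation}
\Delta_{ni}=m_n^2-M_i^2,\qquad w_{ni}=\frac{\Delta_{ni}}{M_i^2},\qquad
P_{ni}=|\langle n|iL\rangle|^2+|\langle n|iR\rangle|^2 .
\end{equation}

The one-loop gaugino mass \cite{PT,Mar} is proportional to
\[
\sum_{n,i}M_i\langle iL|n\rangle\langle n|iR\rangle\,B_0(0;m_n,M_i).
\]
The loop integral equals a constant minus $\ln M_i^2+\ell(w_{ni})$, where
\begin{equation}
\ell(w)=\frac{(1+w)\ln(1+w)}{w} .
\end{equation}
Terms independent of $n$ cancel because $\langle iL|iR\rangle=0$. The gaugino of the group $r$ therefore receives the mass $(\alpha_r/4\pi)\,n_r\Lambda_G$, where the Dynkin index $n_r$ is 1 for a fundamental pair and
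\begin{equation}\label{LG}
\Lambda_G=\sum_{i=1}^N\Lambda_i,\qquad
\Lambda_i=2M_i\sum_n\langle iL|n\rangle\langle n|iR\rangle\,\ell(w_{ni}) .
\end{equation}
For the model (\ref{min}) this gives the familiar $\Lambda_G=M[\ell(x)-\ell(-x)]$, with $x=\Delta/M^2$.

\section{Goldstino interactions}

The supersymmetric Goldberger--Treiman relation fixes the coupling of the goldstino $\psi_G$. Up to phases,
\begin{equation}
{\cal L}=-\sum_{n,i}\frac{\Delta_{ni}}F\,S_n^\dagger\,\bar\psi_G
\big(\langle n|iL\rangle P_L+\langle n|iR\rangle P_R\big)\chi_i+\text{h.c.}
\end{equation}
The two chiralities do not interfere for a massless goldstino, so the rates below depend on
\begin{equation}\label{lam}
\lambda_{ni}^2=P_{ni}\,\Delta_{ni}^2/F^2 .
\end{equation}

We keep two processes: the two-body decays, and the annihilation into a gauge boson and a goldstino. Gauge boson couplings are diagonal in the mass basis, so each process involves a single pair $(n,i)$, whatever the mixing. The other channels add non-negative rates at their lowest order and can be dropped from a lower bound. Until section 4.2 we omit the indices $n,i$.

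\subsection{Decays}

The heavier member of the pair, of mass $m_>=\max(m,M)$, decays to the lighter one and a goldstino. The spin-summed squared amplitude is $\lambda^2|\Delta|$. The width, summed over the spin, gauge and antiparticle states of the parent, is
\begin{equation}\label{width}
\sum\Gamma=\frac{d\,\lambda^2\Delta^2}{8\pi m_>^3}.
\end{equation}

\subsection{Annihilations}

Consider $S(p_1)+\bar\chi(p_2)\to V(q)+\psi_G(k)$, and define
\[
a=2p_2\cdot q,\qquad b=2p_1\cdot q,\qquad J=\frac{p_2}a-\frac{p_1}b .
\]
Then $a+b=s$, $2p_2\cdot k=b-\Delta$ and $J\cdot q=0$. Moreover
\begin{equation}\label{J2}
J^2=-\frac s{ab}\left(1-\frac{M^2}a-\frac{m^2}b\right)\le0 ,
\end{equation}
where the sign follows because $J$ is orthogonal to a null vector.

Emission from the fermion and from the scalar gives, for one chirality,
\[
{\cal A}=g\lambda T^A\,\bar v(p_2)\left[2\epsilon^*\!\cdot J-\frac{(\gamma\cdot\epsilon^*)(\gamma\cdot q)}a\right]P_{L}\,v(k).
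\]
This vanishes for $\epsilon=q$, so polarizations can be summed with $-g_{\mu\nu}$. The square of the first term gives $-4J^2(b-\Delta)$ and that of the second gives $2s/a$. Their interference gives
\[
\frac4a\,(s\,p_2\cdot J-a\,k\cdot J)=4bJ^2,
\]
where we used $k\cdot J=(p_1+p_2)\cdot J$. Summing over gauge indices and adding the conjugate process, we obtain
\begin{equation}\label{amp}
\sum|{\cal A}|^2=16\pi d\,\bar\alpha\lambda^2\,\frac sa
\left[1-\frac{2\Delta}b\left(1-\frac{M^2}a-\frac{m^2}b\right)\right].
\end{equation}
The massless limit has the form $-s/t$ known from right-handed neutrino production \cite{BB}. It implies a cross section proportional to $(\ln s)/s$. This logarithm is absent from the annihilation cross section printed in \cite{CHKL,D}, which we do not use.

By (\ref{J2}), the square bracket in (\ref{amp}) is at least 1 for $\Delta\le0$. For $\Delta>0$, put $\zeta=m^2/b$. The subtracted term is then at most $2(\Delta/m^2)\,\zeta(1-\zeta)\le\frac12$. Hence the bracket is at least $\beta$, where
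\begin{equation}\label{beta}
\beta=1\quad(\Delta\le0),\qquad \beta=\tfrac12\quad(\Delta>0).
\end{equation}

\section{Gravitino relics from thermalized messengers}

Let $\gamma(T)$ be the number of goldstinos produced per unit volume and time. Replacing the number of degrees of freedom by its largest value $g_*$ can only lower the yield. The Boltzmann equation then gives
\begin{equation}\label{Y}
Y_{3/2}\ge\bar g\,\MP\int_0^\infty\frac{dT}{T^6}\,\gamma(T).
\end{equation}
The integral converges at high $T$, so assumption 2 lets us extend it to infinity.

The decay term in $\gamma$ is the equilibrium density times the time-dilated {\itshape partial} width. In \cite{D} the decay yield was instead multiplied by the branching ratio into goldstinos, which is small when messengers also decay to MSSM fields. No such factor arises, because inverse decays and gauge interactions keep replenishing the messengers. Decays must therefore be kept.

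\subsection{Production rates}

\subsubsection{Decays}

Let $E$ and $E'\le E$ be the energies of the parent and daughter messengers, and put $z=e^{-E/T}$, $z'=e^{-E'/T}$. For a fermion parent, quantum statistics multiply the Boltzmann weight by $[(1+z)(1-z')]^{-1}\ge1$.

For a scalar parent the factor is $[(1-z)(1+z')]^{-1}$. The function $1/(1+z')$ is concave on $0\le E'\le E$, so
\[
\frac1{1+z'}\ge\frac12\left(1-\frac{E'}E\right)+\frac{E'}E\,\frac1{1+z}.
\]
The average of $E'/E$ over decay angles is $(1+r)/2$, with $r=M^2/m^2$. The averaged factor is thus at least $(1-r)/4+(1+r)/2=(3+r)/4$. With (\ref{width}) this gives
\begin{equation}\label{gd}
\gamma_\text{dec}\ge Q\,\frac{d\,\lambda^2\Delta^2\,T}{16\pi^3m_>}\,K_1\!\left(\frac{m_>}T\right),\qquad
Q=\begin{cases}1&\Delta\le0,\\ 1-\Delta/(4m^2)&\Delta>0.\end{cases}
\end{equation}

\subsubsection{Annihilations}

With Boltzmann weights the rate is
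\[
\frac T{512\pi^5}\int\frac{ds}{\sqrt s}\,K_1\!\left(\frac{\sqrt s}T\right)\int da\sum|{\cal A}|^2 .
\]
Only one of the plasma particles is a fermion, so quantum statistics multiply the integrand by at least $\frac12$.

Let $\eta$ be the rapidity of this fermion in the centre-of-mass frame. Then $a$ runs between $\sqrt s\,Me^{\mp\eta}$, and $\int da\,s/a=2s\eta$. Also
\[
\sqrt s=M\cosh\eta+\sqrt{m^2+M^2\sinh^2\eta}\ \le\ \mu\cosh\eta,\qquad\mu=M+m_> .
\]
Equations (\ref{amp}) and (\ref{beta}) now give
\begin{equation}\label{ga}
\gamma_\text{ann}\ge\frac{\beta d\,\bar\alpha\lambda^2\,T}{32\pi^4}
\int_{\mu^2}^\infty ds\,\sqrt s\;\text{arccosh}\!\left(\frac{\sqrt s}\mu\right)K_1\!\left(\frac{\sqrt s}T\right).
\end{equation}

\subsection{Total yield}

Insert (\ref{lam}), (\ref{gd}) and (\ref{ga}) into (\ref{Y}), and use
\[
\int_0^\infty\frac{dT}{T^5}K_1\!\left(\frac mT\right)=\frac{3\pi}{2m^4},\qquad
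\int_{\mu^2}^\infty\frac{ds}{s^{3/2}}\,\text{arccosh}\frac{\sqrt s}\mu=\frac\pi\mu .
\]
Each representation contributes
\begin{equation}\label{YC}
Y_{3/2}\ge\frac{\bar g\,d\;{\cal C}}{32\pi^2m_{3/2}^2\MP},\qquad
{\cal C}=\sum_{n,i}P_{ni}\,M_i^3\,\Phi(w_{ni}),
\end{equation}
where, with $v=\sqrt{1+w}$,
\begin{equation}\label{Phi}
\Phi(w)=\begin{cases}
w^4+\sigma w^2&-1\le w\le0,\\[4pt]
\dfrac{3v^2+1}{4v^2}\,\dfrac{w^4}{v^5}+\dfrac{\sigma w^2}{1+v}&w>0.
\end{cases}
\end{equation}
The quartic terms come from decays and the quadratic terms from annihilations.

\subsection{Bounds in terms of the soft masses}

\subsubsection{Gaugino masses}

Appendix A proves that for all $w,w'\ge-1$,
\begin{equation}\label{two}
\Phi(w)+\Phi(w')\ge\kappa\,|\ell(w)-\ell(w')|^3,\qquad
\kappa=\frac13\min\left\{1,\sqrt{\frac{\bar\alpha}{0.08}}\right\}.
\end{equation}
This inequality in two variables controls an arbitrary mass matrix, as follows.

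Fix $i$ and define
\[
|\pm\rangle=\frac{|iL\rangle\pm e^{i\theta}|iR\rangle}{\sqrt2},\qquad p_n^\pm=|\langle n|\pm\rangle|^2 .
\]
Both $p^+$ and $p^-$ are probability distributions in $n$, and $p_n^++p_n^-=P_{ni}$. By (\ref{LG}), the phase $\theta$ can be chosen so that
\[
\frac{|\Lambda_i|}{M_i}=\sum_n(p_n^+-p_n^-)\,\ell(w_{ni})
=\sum_{n,n'}p_n^+p_{n'}^-\,\big[\ell(w_{ni})-\ell(w_{n'i})\big].
\]
Jensen's inequality and (\ref{two}) then give
\[
\kappa|\Lambda_i|^3\le M_i^3\sum_{n,n'}p_n^+p_{n'}^-\big[\Phi(w_{ni})+\Phi(w_{n'i})\big]
=M_i^3\sum_nP_{ni}\Phi(w_{ni}).
\]
Summing over $i$ and using $\sum_i|\Lambda_i|^3\ge|\Lambda_G|^3/N^2$, we find
\begin{equation}\label{CG}
{\cal C}\ge\kappa\,\frac{|\Lambda_G|^3}{N^2}.
\end{equation}

\subsubsection{Sfermion masses}

For $F$-term breaking with messenger parity, appendix B proves
\begin{equation}\label{CS}
{\cal C}\ge3\kappa\,\frac{\Lambda_S^3}{\sqrt{32N}} .
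\end{equation}
This bound remains effective when cancellations suppress the gaugino masses.

Colour triplets have $d=3$ and $\bar\alpha\ge\frac43\alpha_3$, so $\kappa=\frac13$ for $\alpha_3\ge0.06$. Equations (\ref{YC}), (\ref{CG}) and (\ref{CS}) then give (\ref{main}). The condition on $\alpha_3$ holds up to about $10^7$ GeV. For heavier messengers $\alpha_3\gtrsim0.04$, and the constant drops by less than 20\%. Contributions of different representations add.

\subsection{Optimality}

Take $N$ copies of the model (\ref{min}) with $\Delta\to M^2$, so that $\Lambda_G=2\ln2\,NM$. Scatterings are then of higher order than decays. The full leading-order yield is the right side of (\ref{YC}) with ${\cal C}$ replaced by
\begin{equation}\label{opt}
NM^3\big(Q_-+2^{-5/2}Q_+\big)=\frac{Q_-+2^{-5/2}Q_+}{(2\ln2)^3}\,\frac{\Lambda_G^3}{N^2}.
\end{equation}
Here $Q_-$ and $Q_+$ are the averaged statistical factors of the fermion decay and the scalar decay. With Boltzmann weights $Q_\pm=1$, and the coefficient is 0.44.

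To bound $Q_\pm$ from above, drop the Fermi factors and expand the Bose factors. Each term has the form $e^{-p^0/T}$, where $p$ is a sum of parent and daughter momenta. The temperature integral gives $24/(p^0)^5$. By Lorentz invariance of the phase space, the term therefore contributes $(m_>^2/p^2)^{5/2}$ times the Boltzmann result.

The fermion decay has $p^2=jm_>^2$ and the scalar decay has $p^2=j^2m_>^2$, with $j=1,2,\dots$. Hence $Q_-\le\zeta(5/2)$ and $Q_+\le\zeta(5)$, and the coefficient in (\ref{opt}) is below 0.58. The powers of $\Lambda_G$ and $N$ in (\ref{main}) are thus exact, and the constant cannot be raised by a factor 1.75. We make no such claim for the constant in (\ref{CS}).

\subsection{Thermal restoration of the $R$-symmetry}

In the scenario of \cite{D} the spurion moves towards the origin at high temperature. This lowers $M^2$ and $m^2$ by the same amount, at fixed $\Delta$ and fixed goldstino coupling.

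As long as the scalars do not condense, both (\ref{gd}) and (\ref{ga}) increase under this change. For (\ref{ga}) the reason is that $\mu$ decreases. For (\ref{gd}) it is that $mK_1(m/T)$ and $1/m^2$ decrease with $m$, as does $(4m^2-\Delta)/m^4$ for $m^2\ge\Delta>0$. These estimates hold at each temperature separately. The bound (\ref{main}), with the present-day soft masses, therefore holds for any such history $M(T)\le M$.

\section{Collider and cosmological constraints}

\subsection{LHC}

We use $\Omega_{3/2}h^2=2.74\times10^8\,Y_{3/2}\,m_{3/2}/\text{GeV}\le0.12$. Equation (\ref{main}) becomes
\begin{align}
m_{3/2}&\ge120\GeV\;\frac1{N^2}\left(\frac{|\Lambda_G|}{300\TeV}\right)^3\left(\frac{270}{g_*}\right)^{3/2},\label{mG}\\
m_{3/2}&\ge2.4\TeV\;\frac1{\sqrt N}\left(\frac{\Lambda_S}{1000\TeV}\right)^3\left(\frac{270}{g_*}\right)^{3/2}.\label{mS}
\end{align}
The value $\Lambda_G=300$ TeV corresponds to a running gluino mass of 2.0 TeV. This is about the LHC limit for uncompressed spectra \cite{ATLAS}. The value $\Lambda_S=1000$ TeV corresponds to squarks of about 8 TeV. Stops of this order are needed for a 125 GeV Higgs boson when the stop mixing is small \cite{DMRS}.

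Table 1 lists the limits for $N$ pairs ${\bf5}+\bar{\bf5}$, for which $g_*=228.75+37.5N$. Perturbative unification with light messengers allows $N\lesssim5$ \cite{GR}. The second row adds the weak doublets, assuming that they have the same $\Lambda_G$ as the triplets. They have $\bar\alpha\ge0.026$, so $\kappa\ge0.19$, and the limit rises by a factor 1.38.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
$N$&1&2&3&4&5\\ \hline
$\Lambda_G=300$ TeV, triplets only&127&26&9.7&4.6&2.6\\
$\Lambda_G=300$ TeV, unified gaugino masses&175&36&13&6.4&3.5\\
$\Lambda_S=1000$ TeV, triplets only&2400&1400&990&730&570
\end{tabular}
\caption{Leading-order lower limits on $m_{3/2}$ in GeV.}
\end{table}

For $N=1$ the window $m_{3/2}\lesssim100$ GeV of \cite{D} is closed. For comparison, the yield of \cite{D} is $1.3\times10^{-5}(\Delta/F)^2\MP/M$. Minimized over $M$ at the same gluino mass, it requires only $m_{3/2}\gtrsim40$ GeV.

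For $N\le5$, a gravitino below 100 GeV requires $\Lambda_S<560$ TeV. The colour contribution to the squark masses at the messenger scale is then at most about 5 TeV. Models that obtain the Higgs mass from substantially heavier gauge-mediated stops have no such window.

With lighter squarks, several messengers do reopen it. The model of section 4.4 with five pairs and $M\simeq43$ TeV has a 2 TeV gluino. By (\ref{opt}) with $d=5$, its messenger decays give $\Omega_{3/2}h^2=0.12$ for $m_{3/2}\simeq6$--8 GeV. The helicity $\pm3/2$ contribution \cite{D} is negligible at $T_\text{rh}\sim10^9$ GeV. Such a model still has to account for the Higgs mass and to pass the nucleosynthesis constraint below.

\subsection{Further cosmological constraints}

{\itshape Nucleosynthesis.} Assume unified gaugino masses, and that the next-to-lightest superpartner (NLSP) decays only to the gravitino. Its mass is at most that of the bino, about $420\GeV\,(\Lambda_G/300\TeV)$. Its two-body width is at most $m_\text{NLSP}^5/(48\pi m_{3/2}^2\MP^2)$. The second row of table 1 then gives
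\begin{equation}
\tau_\text{NLSP}\gtrsim500\ \text{s}\ \left(\frac{\Lambda_G}{300\TeV}\right)\qquad(N\le5).
\end{equation}
For $N=1$ the coefficient is $10^6$ s. The limit {\itshape grows} with the superpartner scale, because the smallest allowed $m_{3/2}^2$ grows as $\Lambda_G^6$. Heavier superpartners therefore cannot move the decays to before nucleosynthesis. The NLSP must have a small abundance or harmless decay products \cite{KKMY}.

\medskip\noindent
{\itshape Leptogenesis.} One may try to obtain part of the gluino mass, $\delta m_{\tilde g}$, from messengers far heavier than $T_\text{rh}$. This part causes the usual production at reheating \cite{BBB,D},
\[
\Omega_{3/2}h^2\simeq0.2\left(\frac{T_\text{rh}}{10^8\GeV}\right)\left(\frac{\text{GeV}}{m_{3/2}}\right)
\left(\frac{\delta m_{\tilde g}}{\text{TeV}}\right)^2\left(\frac{229}{g_*}\right)^{3/2}.
\]
Applying (\ref{mG}) to the $N$ thermalized pairs, we find for the total gluino mass, to the accuracy of this formula,
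\[
\frac{m_{\tilde g}}{2\TeV}\lesssim N^{2/3}\left(\frac{m_{3/2}}{120\GeV}\right)^{1/3}\left(\frac{g_*}{270}\right)^{1/2}
+\left(\frac{m_{3/2}}{50\GeV}\,\frac{10^9\GeV}{T_\text{rh}}\right)^{1/2}\left(\frac{g_*}{270}\right)^{3/4}.
\]
With at most five pairs in total and $T_\text{rh}\ge10^9$ GeV, a 2 TeV gluino still needs $m_{3/2}\gtrsim2$ GeV.

\section{Conclusions}

The soft masses and the number of messengers set a minimum gravitino yield, eq.~(\ref{main}). No choice of messenger masses, mixings or splittings avoids it, and neither does the thermal $R$-restoration of \cite{D}. Identical, maximally split messengers come within a factor 1.75 of the gaugino bound.

With a 2 TeV gluino, the high-temperature window of the minimal model is closed. For up to five messenger pairs, thermal leptogenesis excludes stable gravitinos between an MeV and about 2 GeV. A model in that range must give up one of our assumptions, for example through late entropy production \cite{FY,FK}, time-dependent mediation \cite{BDL,CH}, or messengers that are not weakly coupled chiral multiplets.

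\appendix

\section{Proof of the inequality (\ref{two})}

Put $f(w)=|\ell(w)-1|$ and $\rho(w)=\Phi(w)/f(w)^3$. The function $\ell$ is increasing, with $\ell(0)=1$. The inequality between the logarithmic and geometric means gives $\ell(w)\le v$.

We take $\sigma=1/50$, that is $\bar\alpha=0.08$. A larger $\sigma$ increases $\Phi$. Below, $\sigma$ enters only through the geometric mean of the two terms of $\Phi$. For smaller $\sigma$, every lower bound on $\Phi$ therefore holds with an extra factor $\sqrt{50\sigma}=3\kappa$.

\subsection{Negative $w$}

Let $u=-w$. Then $f=\sum_{j\ge1}u^j/[j(j+1)]$, so $f/u$ is increasing. For $u\le\frac14$ this gives $f\le0.548\,u$. Since $\Phi\ge2\sqrt\sigma\,u^3$, we have $\rho>1.7$ in this range.

The function $f^3/u^4$ is a positive combination of $u^{-1},1,u,\dots$, and so it is convex. At $u=\frac14$, $\frac56$ and $1$ it equals $0.658$, $0.548$ and $1$. Using $\Phi\ge u^4$, we conclude that
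\begin{equation}\label{neg}
\rho\ge\tfrac43\quad(u\le\tfrac56),\qquad\rho\ge1\quad(u\le1).
\end{equation}

\subsection{Positive $w$}

Let $y=1-1/v$. The factor $Q=(3v^2+1)/(4v^2)$ equals $1-y/2+y^2/4$, and
\begin{equation}\label{yform}
\rho\ge\frac{\Phi}{(v-1)^3}=Q\,y(2-y)^4+\sigma\,\frac{2-y}y
\ge16y\left(1-\frac y2\right)^5+\frac{2\sigma}y\left(1-\frac y2\right).
\end{equation}
The last sum is at least twice the geometric mean of its terms, namely $1.6\,(1-y/2)^3$. This exceeds $\frac43$ for $y\le\frac19$. On $[\frac19,\frac13]$ the first term is increasing, and its initial value $\frac{16}9(\frac{17}{18})^5$ exceeds $\frac43$. Hence $\rho\ge\frac43$ for $w\le\frac54$.

Next we show that $w^4/(v^5f^3)$ increases for all $w>0$. Let $L=\ln(1+w)$, so that $f'=(w-L)/w^2$. The logarithmic derivative is non-negative precisely when
\[
L-\frac{w(14+9w)}{(1+w)(14+3w)}\ge0 .
\]
The left side vanishes at $w=0$, and its derivative is
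\[
\frac{w\,[\,9(w-1)^2+19\,]}{(1+w)^2(14+3w)^2}>0 .
\]
At $w=\frac23$ we have $w^4/(v^5f^3)>2.58$. Since $Q\ge\frac34$,
\begin{equation}\label{pos}
\rho\ge\tfrac43\quad(0<w\le\tfrac23),\qquad\rho\ge1.9\quad(w\ge\tfrac23).
\end{equation}

\subsection{Two variables}

If $w$ and $w'$ have the same sign, then $|\ell(w)-\ell(w')|\le\max\{f(w),f(w')\}$, and $\rho\ge1$ suffices.

Otherwise let $w'=-u\le0\le w$, $A=f(w')$ and $B=f(w)$. We need $(A+B)^3\le3[\Phi(w')+\Phi(w)]$. If $\rho(w')\ge c'$ and $\rho(w)\ge c$, H\"older's inequality gives
\[
(A+B)^3\le\big(c'^{-1/2}+c^{-1/2}\big)^2\,[\Phi(w')+\Phi(w)].
\]
We apply (\ref{neg}) and (\ref{pos}) in three cases.
\begin{itemize}
\item If $w\ge\frac23$, take $c'=1$ and $c=1.9$. The prefactor is below 2.98.
\item If $w\le\frac23$ and $u\le\frac56$, take $c'=c=\frac43$. The prefactor is 3.
\item If $w\le\frac23$ and $u\ge\frac56$, then $B<0.278$ and $A>0.641$. Hence $(A+B)^3<2.95A^3\le2.95\,\Phi(w')$.
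\end{itemize}
This proves (\ref{two}).

\section{Proof of the inequality (\ref{CS})}

For $F$-term breaking with messenger parity, the scalar mass matrix splits into blocks $H_\pm=M^2\pm{\cal F}$. Here $M=\text{diag}(M_i)$ and ${\cal F}$ is Hermitian. Adding the diagonal entries of the two blocks gives, for each $i$,
\begin{equation}\label{sum}
\sum_nP_{ni}=2,\qquad\sum_nP_{ni}\,m_n^2=2M_i^2 .
\end{equation}
The two-loop sfermion masses are $m_{\tilde f}^2=2\sum_rC_r(\tilde f)\,n_r(\alpha_r/4\pi)^2\Lambda_S^2$. Equation (12) of \cite{Mar}, which holds to all orders in ${\cal F}$, states that $\Lambda_S^2=I_1+I_2$ with
\begin{align*}
I_1&=\sum_{n,i}P_{ni}\,m_n^2\left[\ln\frac{m_n^2}{M_i^2}-2\,\text{Li}_2\!\left(1-\frac{M_i^2}{m_n^2}\right)\right],\\
I_2&=\frac12\sum_{n\in+,\ n'\in-}B_{nn'}\left[m_n^2\,\text{Li}_2\!\left(1-\frac{m_{n'}^2}{m_n^2}\right)+m_{n'}^2\,\text{Li}_2\!\left(1-\frac{m_n^2}{m_{n'}^2}\right)\right].
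\end{align*}
Here $B_{nn'}$ is the squared overlap in $\mathbb C^N$ of eigenvectors of $H_+$ and $H_-$. We will use
\[
\text{Li}_2(1-r)=\int_r^1\frac{\ln t}{t-1}\,dt,\qquad\frac2{1+t}\le\frac{\ln t}{t-1}\le\frac1{\sqrt t}.
\]

\subsection{The scalar--scalar term}

For $r\le1$,
\begin{align*}
\text{Li}_2(1-r)+r\,\text{Li}_2(1-1/r)&=\int_r^1\frac{\ln t}{t-1}\left(1-\frac rt\right)dt\\
&\le\int_r^1\left(1-\frac rt\right)\frac{dt}{\sqrt t}=2(1-\sqrt r)^2 .
\end{align*}
The bracket in $I_2$ is thus at most $2(m_n-m_{n'})^2$. In terms of the Frobenius norm,
\[
I_2\le\big\|\sqrt{H_+}-\sqrt{H_-}\big\|^2\le2\sum_\pm\big\|\sqrt{H_\pm}-M\big\|^2=2\sum_{n,i}P_{ni}(m_n-M_i)^2 .
\]

\subsection{The scalar--fermion term}

By (\ref{sum}) we may add $\sum P_{ni}(m_n^2-M_i^2)=0$ to $I_1$. With $v=m_n/M_i$, this gives
\[
I_1=\sum_{n,i}P_{ni}\,m_n^2\int_{1/v^2}^1\left[1+\frac1t-\frac{2\ln t}{t-1}\right]dt .
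\]
The integrand is non-negative, so terms with $v\le1$ are non-positive. The integrand is also at most
\[
\frac{(1-t)^2}{t(1+t)}\le\frac{2(1-\sqrt t)^2}t .
\]
For $v>1$ the integral is therefore at most $4\ln v-4y-2y^2$, where $y=1-1/v$. Together with the bound on $I_2$,
\begin{equation}\label{LS}
\Lambda_S^2\le2\sum_{n,i}P_{ni}M_i^2\,(v-1)^2E(v),\qquad
E(v)=\begin{cases}1&v\le1,\\2(\ln v-y)/y^2&v>1.\end{cases}
\end{equation}

\subsection{Comparison with the yield}

We claim that, for $\sigma=1/50$,
\begin{equation}\label{cmp}
(v-1)^6E^3\le(1+v^2)\,\Phi^2 .
\end{equation}

For $v\le1$, eq.~(\ref{neg}) and $\ell\le v$ give $\Phi\ge f^3\ge(1-v)^3$, which suffices.

For $1<v\le8$ we have $\Phi\ge(v-1)^3$. This was shown after (\ref{yform}) for $y\le\frac19$. On $[\frac19,\frac78]$ it follows because $\frac34y(2-y)^4$ is unimodal and exceeds 1 at both ends. Moreover $E=\sum_{j\ge0}2y^j/(j+2)$. The ratio of its successive coefficients is $(j+2)/(j+3)\le(j+\frac23)/(j+1)$. Comparison with the binomial series gives $E\le(1-y)^{-2/3}$, that is $E^3\le v^2$.

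For $v\ge8$, eq.~(\ref{yform}) gives $\Phi\ge\frac34(v-1)^3$. Also $E\le\frac{128}{49}(\ln v-\frac78)$. Maximizing over $v$,
\[
\frac{E^3}{v^2}\le\left(\frac{128}{49}\right)^3\frac{27}8\,e^{-19/4}<0.53<\frac9{16}.
\]
This establishes (\ref{cmp}).

Finally, (\ref{LS}), (\ref{cmp}), H\"older's inequality and (\ref{sum}) give
\[
\Lambda_S^2\le2\sum_{n,i}P_{ni}\,(M_i^3\Phi)^{2/3}(1+v^2)^{1/3}\le2\,{\cal C}^{2/3}(4N)^{1/3}.
\]
Hence ${\cal C}\ge\Lambda_S^3/\sqrt{32N}$. The factor $3\kappa$ for general $\sigma$ follows as in appendix A, which proves (\ref{CS}).

\end{document}
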